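\documentclass{article}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xo}{\mathcal{X}^{\circ}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Recurrence Without Leaving the Simplex:\\
A Short Proof for Rescaled Zero-Sum Polymatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The usual explanation of cycling in zero-sum games combines two facts: learning \emph{preserves volume} in a space of cumulative payoffs, and a \emph{constant of motion} keeps each orbit bounded in that space. Skoulakis, Fiez, Sim, Piliouras, and Ratliff took this route to prove that replicator dynamics are Poincar\'e recurrent in every rescaled zero-sum polymatrix game with an interior Nash equilibrium. We prove their theorem, in full generality, from one fact instead: the dynamics preserve a \emph{product of Dirichlet distributions} on the strategy space itself. To check this, we evaluate the zero-sum condition at a midpoint and apply the product rule. The argument needs no change of coordinates, no bound on orbits, and no transformation of the game. It also gives an explicit bound on mean return times.
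\end{abstract}

\section{Introduction}
\label{sec:intro}

Competing populations often fail to settle at an equilibrium and instead keep revisiting their past states. This can happen even when the rules of competition respond to the populations, as in the time-evolving rock-paper-scissors model of \citet{mai}. \citet{sk} explained that example by treating environments as additional players in a static network game. Their main theorem (Theorem~4.1 there) establishes Poincar\'e recurrence of replicator dynamics whenever such a game is \emph{rescaled zero-sum} and has an interior equilibrium. Populations may play against themselves, and the games between different players need not be zero-sum edge by edge.

How much does one need to know about the dynamics to prove this? Poincar\'e's argument asks only for a \emph{finite} invariant measure. The volume traditionally used for replicator dynamics is infinite, so a second argument is needed to trap each orbit in a region of finite volume. We use a measure that is finite from the start.

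\subsubsection*{Contributions}
Let $x^*$ be the interior equilibrium and let $\eta_i$ be the rescaling coefficients. We verify directly that the density
\begin{equation}
\label{eq:rho}
\rho(x)=\prod_{i,\alpha}x_{i\alpha}^{\,\eta_i x^*_{i\alpha}-1}
\end{equation}
is invariant under replicator dynamics. Since $\rho$ is positive and integrable, recurrence follows. The complete argument is in Section~\ref{sec:recurrence}. It relies only on the theorems of Liouville and Poincar\'e, which the original proof also uses and whose textbook proofs are recalled in the appendix. Section~\ref{sec:consequences} derives a bound on return times and recovers the conservation law of \citet{sk}.

\subsubsection*{Related Work and Technical Novelty}
Invariant volumes and constants of motion for replicator dynamics go back to \citet{ea} and \citet{al}. The recurrence proofs of \citet{ps}, \citet{mpp}, \citet{bp}, and \citet{sk} combine them in five steps: (i)~pass to cumulative payoff coordinates, (ii)~compute the divergence there, (iii)~find a constant of motion, (iv)~deduce that orbits are bounded, and (v)~carry recurrence back to the strategy space. For step~(iii), \citet{sk} also invoke the transformation of \citet{cd} to pairwise constant-sum games.

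That transformation can be avoided by linear algebra. \citet{ad} give a Hamiltonian description of conservative polymatrix replicators through a skew-symmetric model of the game and logarithmic coordinates, and \citet{adp} characterize these systems by the vanishing of a quadratic form. Our Lemma~\ref{lem:mid} is an elementary polarization in the same spirit, and we claim no novelty for it. Without self-loops, it says that the game is harmonic in the weighted sense of \citet{lmppp}. Such observations shorten steps (ii) and (iii) but leave the five-step scheme in place. We replace the scheme by a single divergence computation.

The closest precedent for our method is due to \citet{lmp}, who obtain recurrence in unweighted harmonic games from the invariance and finiteness of the Shahshahani volume. That volume has density proportional to $\prod x_{i\alpha}^{-1/2}$, which is of the form~\eqref{eq:rho} only when $x^*$ is uniform, and their games have no self-loops. We fit the exponents to the equilibrium, and we need no Riemannian geometry.

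The density has precedents too. \citet{kerner} introduced Gibbs ensembles for Volterra systems, \citet[Theorem~3.6]{hi} determined when a single-population \emph{stochastic} replicator process has an invariant density of Dirichlet type, and monomial multipliers are familiar as Dulac functions \citep{hs}. Indeed, \eqref{eq:rho} is a Gibbs density: the classical invariant density $\prod x_{i\alpha}^{-1}$ times the exponential of the classical constant of motion. Its invariance could thus be deduced from Lemmas~4.1 and~4.2 of \citet{sk}. Our contribution is a direct verification, a few lines long, that makes both lemmas unnecessary for recurrence.

\section{Preliminaries and Definitions}
\label{sec:prelims}

This section fixes the model, in the notation of \citet{sk}, and states the two classical tools.

\subsubsection*{Polymatrix Games}
Each player $i$ in $V=\{1,\dots,N\}$ has actions $\A_i=\{1,\dots,n_i\}$ and chooses a point $x_i$ in the probability simplex $\X_i\subset\R^{n_i}$. Let $\X=\prod_i\X_i$, and let $\Xo$ be the set of \emph{interior} profiles, those with all coordinates positive. The game is specified by matrices $A^{ij}\in\R^{n_i\times n_j}$, with $A^{ij}=0$ when $i$ and $j$ do not interact. The matrices $A^{ii}$ are the \emph{self-loops}. The payoffs to action $\alpha\in\A_i$ and to player $i$ are
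\[
u_{i\alpha}(x)=\sum_{j\in V}(A^{ij}x_j)_\alpha,
\qquad
u_i(x)=\sum_{\alpha\in\A_i}x_{i\alpha}u_{i\alpha}(x).
\]
The game is \emph{rescaled zero-sum} if every $A^{ii}$ is antisymmetric and there are coefficients $\eta_i>0$ with
\begin{equation}
\label{eq:zs}
\sum_{i\in V}\eta_i u_i(x)=0\qquad\text{for all }x\in\X.
\end{equation}
A profile $x^*$ is a \emph{Nash equilibrium} if $u_{i\alpha}(x^*)\le u_i(x^*)$ for all $i,\alpha$.\footnote{On a self-loop, a deviating action is evaluated against the unchanged population $x_i^*$. This is the convention of \citet{bp}, and \eqref{eq:ne} is the equilibrium property used by \citet{sk}.} The right side is the $x_i^*$-weighted average of the left sides, so an interior equilibrium satisfies
\begin{equation}
\label{eq:ne}
u_{i\alpha}(x^*)=u_i(x^*)\qquad\text{for all }i\in V,\ \alpha\in\A_i.
\end{equation}

\subsubsection*{Replicator Dynamics}
The \emph{replicator dynamics} are the system $\dot x=f(x)$, where
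\begin{equation}
\label{eq:rep}
f_{i\alpha}(x)=x_{i\alpha}\big(u_{i\alpha}(x)-u_i(x)\big).
\end{equation}
This polynomial vector field is tangent to the affine space $L=\{x:\sum_\alpha x_{i\alpha}=1\text{ for all }i\}$ and to each hyperplane $x_{i\alpha}=0$. A solution starting in $\Xo$ therefore stays in this bounded set and exists for all real times. We write $\phi^t:\Xo\to\Xo$ for the resulting smooth flow.

\subsubsection*{Review of Invariant Measures}
The set $\Xo$ is open in $L$, and we always take Lebesgue measure $dx$ and divergence within $L$. For a smooth function $g$ and a constant vector $v$ parallel to $L$, the divergence of $gv$ is the directional derivative:
\begin{equation}
\label{eq:dir}
\dv(gv)=\partial_v g.
\end{equation}

\emph{\textbf{Liouville's Theorem:}} If $\rho$ is smooth and positive on $\Xo$ and $\dv(\rho f)=0$, then every $\phi^t$ preserves the measure $\rho\,dx$.

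\emph{\textbf{Poincar\'e Recurrence:}} A point $x$ is \emph{recurrent} if $\phi^{t_k}(x)\to x$ for some sequence $t_k\to\infty$. The dynamics are \emph{Poincar\'e recurrent} if Lebesgue-almost every point is recurrent. By continuity of the flow, almost every orbit that meets a given open set then meets it at arbitrarily late times, and every point is nonwandering.

\begin{theorem}[\citealp{poincare}]
\label{thm:poincare}
If the flow preserves a finite Borel measure $\nu$ on $\Xo$, then $\nu$-almost every point is recurrent.
\end{theorem}

\section{Poincar\'e Recurrence}
\label{sec:recurrence}

We now prove the main theorem of \citet{sk}. The equilibrium is not assumed to be unique.

\begin{theorem}
\label{thm:main}
If an $N$-player rescaled zero-sum polymatrix game has an interior Nash equilibrium $x^*$, then its replicator dynamics~\eqref{eq:rep} are Poincar\'e recurrent.
\end{theorem}

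\subsubsection*{Overview of Proof Methods}
Define a bilinear form on $\prod_i\R^{n_i}$ by
\[
B(y,x)=\sum_{i\in V}\eta_i\sum_{\alpha\in\A_i}y_{i\alpha}u_{i\alpha}(x).
\]
This is the total rescaled payoff of the strategies $y$ against the profile $x$. Condition~\eqref{eq:zs} reads $B(x,x)=0$ on $\X$. We first show that $B(x^*,x)$ vanishes as well, and then that $\dv(\rho f)/\rho$ is the difference of these two quantities.

\subsubsection*{The Equilibrium Breaks Even}

\begin{lemma}
\label{lem:mid}
Under the hypotheses of Theorem~\ref{thm:main}, $B(x^*,x)=0$ for every $x\in\X$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ne} and~\eqref{eq:zs}, $B(x,x^*)=\sum_i\eta_iu_i(x^*)=0$. The midpoint $m=(x+x^*)/2$ lies in $\X$, so
\[
0=4B(m,m)=B(x,x)+B(x,x^*)+B(x^*,x)+B(x^*,x^*)=B(x^*,x).\qedhere
\]
\end{proof}

\subsubsection*{Conservation of the Dirichlet Measure}

\begin{lemma}
\label{lem:div}
Under the hypotheses of Theorem~\ref{thm:main}, the density~\eqref{eq:rho} satisfies $\dv(\rho f)=0$ on $\Xo$.
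\end{lemma}

\begin{proof}
Let $e_{i\alpha}$ be the coordinate vectors and $\partial_{i\alpha}=\partial/\partial x_{i\alpha}$. Since $\sum_\beta x_{i\beta}=1$, we can write~\eqref{eq:rep} as a sum of transfers between pairs of actions:
\[
f=\sum_{i\in V}\ \sum_{\alpha,\beta\in\A_i}x_{i\alpha}x_{i\beta}u_{i\alpha}\,(e_{i\alpha}-e_{i\beta}).
\]
Each $e_{i\alpha}-e_{i\beta}$ is parallel to $L$, so~\eqref{eq:dir} applies to every term of $\rho f$. We have $\partial_{i\alpha}(\rho x_{i\alpha})=\eta_ix^*_{i\alpha}\rho$ and $\partial_{i\beta}u_{i\alpha}=A^{ii}_{\alpha\beta}$. By the product rule, the term $(i,\alpha,\beta)$ has divergence
\[
(\partial_{i\alpha}-\partial_{i\beta})(\rho\,x_{i\alpha}x_{i\beta}u_{i\alpha})
=\rho\,\eta_i\big(x^*_{i\alpha}x_{i\beta}-x_{i\alpha}x^*_{i\beta}\big)u_{i\alpha}
+\rho\,x_{i\alpha}x_{i\beta}\big(A^{ii}_{\alpha\alpha}-A^{ii}_{\alpha\beta}\big),
\]
where both sides are zero if $\alpha=\beta$. The last summand sums to zero over $\alpha,\beta$ because $A^{ii}$ is antisymmetric. In the first, we use $\sum_\beta x_{i\beta}=\sum_\beta x^*_{i\beta}=1$. This leaves
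\[
\dv(\rho f)=\rho\sum_{i\in V}\eta_i\sum_{\alpha\in\A_i}(x^*_{i\alpha}-x_{i\alpha})\,u_{i\alpha}
=\rho\,\big(B(x^*,x)-B(x,x)\big),
\]
which is zero by Lemma~\ref{lem:mid} and~\eqref{eq:zs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying all $\eta_i$ by a common positive constant preserves~\eqref{eq:zs}. Since $x^*$ is interior, we may thus assume $\eta_ix^*_{i\alpha}\ge1$ for all $i,\alpha$. Then $0<\rho\le1$ on $\Xo$, so $\rho\,dx$ is finite and has the same null sets as $dx$. It is invariant by Lemma~\ref{lem:div} and Liouville's theorem. By Theorem~\ref{thm:poincare}, almost every point of $\Xo$ is recurrent, and $\X\setminus\Xo$ is null.
\end{proof}

\section{Return Times, Conservation Law, \& Time-Evolving Games}
\label{sec:consequences}

With the theorem proved, we record three by-products. The first two assume the hypotheses of Theorem~\ref{thm:main}. Their proofs are in Appendix~\ref{app:consequences}.

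For any positive coefficients satisfying~\eqref{eq:zs}, let $\pi_i$ be the Dirichlet distribution on the interior of $\X_i$ with parameter vector $\eta_ix_i^*$. Its density is proportional to $\prod_\alpha x_{i\alpha}^{\eta_ix^*_{i\alpha}-1}$. For $U\subseteq\Xo$, let $\tau_U(x)$ be the least integer $k\ge1$ with $\phi^k(x)\in U$, or $\infty$ if there is none. When discussing their simulations, \citet{sk} mention an upper bound on the expected recurrence time that is exponential in the number of agents. Because the invariant measure is a product, we obtain such a bound explicitly.

\begin{corollary}
\label{cor:return}
If $x(0)$ has distribution $\pi=\pi_1\otimes\dots\otimes\pi_N$, then so does $x(t)$ for every $t$. Moreover, for every nonempty open set $U=U_1\times\dots\times U_N\subseteq\Xo$,
\[
\mathbb{E}_\pi\big[\tau_U\mid x(0)\in U\big]\le\prod_{i\in V}\frac1{\pi_i(U_i)}.
\]
\end{corollary}

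Although we did not need to bound any orbit, that information is still available.

\begin{corollary}[\citealp{sk}, Lemma~4.2]
\label{cor:phi}
The function $\Phi(x)=\sum_{i,\alpha}\eta_ix^*_{i\alpha}\ln x_{i\alpha}$ is constant along each interior orbit, and each such orbit stays a positive distance from the boundary of $\X$.
\end{corollary}

Finally, consider the model of \citet{mai}. A population $y$ and an environment $w$, both probability vectors in $\R^n$, evolve by
\begin{equation}
\label{eq:rps}
\dot y_k=y_k\big((P(w)y)_k-y^\top P(w)y\big),
\qquad
\dot w_k=w_k\sum_{\ell}w_\ell(y_\ell-y_k).
\end{equation}
Here $P(w)_{k\ell}=P_{k\ell}+\mu(w_k-w_\ell)$ with $\mu>0$, and $P$ is the cyclic rock-paper-scissors matrix, which is antisymmetric and has zero row sums.

\begin{corollary}
\label{cor:rps}
The system~\eqref{eq:rps} preserves the finite measure $\prod_kw_k^{\mu-1}\,dy\,dw$ and is Poincar\'e recurrent.
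\end{corollary}

The recurrence assertion is the theorem of \citet{mai}. When $\mu=1$, the invariant measure is ordinary volume on the product of the two simplices.

\section{Discussion}
\label{sec:discussion}

Recurrence in rescaled zero-sum polymatrix games has a statistical explanation. If the players draw their initial strategies independently from suitable Dirichlet distributions with means $x_i^*$, then learning never changes their joint distribution. Each hypothesis has a visible role in the proof. The zero-sum and equilibrium conditions give the midpoint identity, antisymmetry cancels the derivatives of the self-loop payoffs, and positivity of $\eta_ix^*_{i\alpha}$ makes the measure finite.

The computation uses the particular form of the replicator equation. For general regularized learning dynamics, as studied by \citet{mpp}, cumulative payoff space remains the natural setting.

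\appendix
\section{Proofs}

Appendix~\ref{app:classical} recalls the standard proofs of the two tools from Section~\ref{sec:prelims}. Neither involves the game. Appendix~\ref{app:consequences} proves the corollaries.

\subsection{Proofs of the Classical Tools from Section~\ref{sec:prelims}}
\label{app:classical}

\paragraph{Liouville's theorem.}
The Jacobian determinant $J_t=\det D\phi^t(x)$, computed in $L$, satisfies $J_0=1$ and $\dot J_t=(\dv f)(\phi^t(x))\,J_t$. Hence
\[
\frac{d}{dt}\big[\rho(\phi^t(x))\,J_t\big]=\dv(\rho f)(\phi^t(x))\,J_t=0.
\]
Thus $\rho(\phi^t(x))J_t=\rho(x)$, and so $\int_{\phi^t(U)}\rho\,dx=\int_U\rho\,dx$ for every Borel set $U\subseteq\Xo$. \qed

\paragraph{Theorem~\ref{thm:poincare}.}
We use the argument that also gives the return-time inequality of \citet{kac}. Fix a Borel set $U\subseteq\Xo$, and put $W_k=\{x\in U:\tau_U(x)>k\}$ for integers $k\ge0$. The sets $\phi^k(W_k)$ are pairwise disjoint. Indeed, if $\phi^k(x)=\phi^\ell(y)$ with $k<\ell$, $x\in W_k$, and $y\in W_\ell$, then $\phi^{\ell-k}(y)=x\in U$, contradicting $\tau_U(y)>\ell$. By invariance,
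\begin{equation}
\label{eq:kac}
\int_U\tau_U\,d\nu=\sum_{k\ge0}\nu(W_k)=\sum_{k\ge0}\nu\big(\phi^k(W_k)\big)\le\nu(\Xo)<\infty.
\end{equation}
In particular, $Z=\{x\in U:\tau_U(x)=\infty\}$ is null. Every point of $U$ outside the null set $\bigcup_{k\ge0}\phi^{-k}(Z)$ returns to $U$ at infinitely many positive integer times. Letting $U$ range over a countable base of open sets shows that almost every point is recurrent. \qed

\subsection{Proofs of the Corollaries from Section~\ref{sec:consequences}}
\label{app:consequences}

\paragraph{Corollary~\ref{cor:return}.}
The density of $\pi$ is a constant multiple of $\rho$. Lemma~\ref{lem:div} holds for any coefficients satisfying~\eqref{eq:zs}, so $\pi$ is invariant by Liouville's theorem. Apply~\eqref{eq:kac} with $\nu=\pi$ and divide by $\pi(U)=\prod_i\pi_i(U_i)$. \qed

\paragraph{Corollary~\ref{cor:phi}.}
By~\eqref{eq:rep}, \eqref{eq:zs}, and Lemma~\ref{lem:mid}, $\dot\Phi=B(x^*,x)-B(x,x)=0$. Every term of $\Phi$ is nonpositive, so $\eta_ix^*_{i\alpha}\ln x_{i\alpha}(t)\ge\Phi(x(0))$ for all $i,\alpha,t$. This bounds each coordinate away from zero. \qed

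\paragraph{Corollary~\ref{cor:rps}.}
We repeat the reduction of \citet[Proposition~3.1]{sk}. Since $P(w)$ is antisymmetric and $y,w$ are probability vectors, \eqref{eq:rps} becomes
\[
\dot y_k=y_k\big((Py)_k+\mu w_k-\mu\,y^\top w\big),
\qquad
\dot w_k=w_k\big(-y_k+y^\top w\big).
\]
These are the replicator dynamics of the game with $A^{yy}=P$, $A^{yw}=\mu I$, $A^{wy}=-I$, and $A^{ww}=0$. This game is rescaled zero-sum with $(\eta_y,\eta_w)=(n,n\mu)$, and the uniform profile satisfies~\eqref{eq:ne}. For these choices, \eqref{eq:rho} equals $\prod_kw_k^{\mu-1}$, which is integrable because $\mu>0$. Invariance follows from Lemma~\ref{lem:div} and Liouville's theorem, and recurrence from Theorem~\ref{thm:main}. \qed

\end{document}
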